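\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcoro}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathrm{T}^1}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\An}{\mathcal{A}}

\title[Negative genus one Birkhoff sections]{Negative genus one Birkhoff sections for geodesic flows on orbifolds}
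\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orientable hyperbolic 2-orbifolds whose geodesic flow has a genus-one Birkhoff section with only negative boundary components. This answers a question of Dehornoy. In genus $g\ge1$, such a section forces the number $n$ of conic points to be at most $2g+8$, and this bound is sharp. An embedded one exists exactly when $g=0$, $n\le 2g+6$, or $(g,n)=(1,9)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main statement}

A \term{Birkhoff section} for a flow on a closed oriented 3-manifold is a compact connected immersed surface $S$ with three properties: its interior is embedded and transverse to the flow, its boundary covers finitely many periodic orbits, and every orbit meets it within bounded time. The flow coorients $S$, hence orients it. We call $S$ \term{negative} if all its boundary components run against the flow, \term{mixed} if both directions occur, and \term{embedded} if the immersion is injective.

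Throughout, $\OO$ is a closed orientable hyperbolic 2-orbifold of genus $g$, with $n$ conic points of orders $p_1,\dots,p_n$. We write $n_2$ for the number of conic points of order~$2$. Dehornoy~\cite{D26} says that $\OO$ is \term{of small type} if $g=0$ or $n\le 2g+6$. For these orbifolds he constructs an embedded negative genus-one Birkhoff section for the geodesic flow on $\U\OO$. He asks whether the other orbifolds also have negative sections of genus one. We give the complete answer.

\begin{introtheorem}\label{T:A}
The geodesic flow on $\U\OO$ has a negative Birkhoff section of genus one if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\OO$ is of small type;
\item $n=2g+7$ and $n_2\ge\min(g-1,2)$;
\item $n=2g+8$ and $n_2\ge4$.
\end{enumerate}
In all other cases, the least genus of a negative Birkhoff section is two.
\end{introtheorem}

\begin{introtheorem}\label{T:B}
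The geodesic flow on $\U\OO$ has an embedded negative Birkhoff section of genus one if and only if $\OO$ is of small type or $(g,n)=(1,9)$.
\end{introtheorem}

In the non-embedded sections that we construct, every boundary component covers its orbit once, but several components may lie on the same orbit.

\subsection{Motivation and corollaries}

A genus-one Birkhoff section presents a flow as a Goodman--Fried surgery on the suspension of a hyperbolic torus automorphism. The section is negative when all the surgeries have the same sign. For geodesic flows, negative genus-one sections were found by Fried~\cite{Fr83} on surfaces (see also~\cite{Bru}), and then on larger and larger classes of orbifolds in~\cite{D15,HM,D26}.

Tsang~\cite{Ts3} recently proved that every transitive Anosov flow with orientable foliations on a graph manifold is almost equivalent to a suspension. Equivalently~\cite{Ts2}, such a flow has a genus-one Birkhoff section. This applies to every $\U\OO$, but does not control the signs of the boundary. Combining it with Theorem~\ref{T:A} confirms an expectation stated in~\cite{D26}.

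\begin{introcoro}
If $\OO$ satisfies none of (i)--(iii), for instance if $g\ge1$ and $n\ge 2g+9$, then its geodesic flow has genus-one Birkhoff sections, and all of them are mixed.
\end{introcoro}

The numbers in Theorem~\ref{T:B} are classical. Scott~\cite{Sco} showed that a convex lattice polygon with $g\ge1$ interior lattice points has at most $2g+6$ boundary lattice points, apart from one triangle with $g=1$ and nine boundary points. Our constructions use a weighted version of the strand diagrams of dimer theory~\cite{GK}, and were guided by this coincidence. Our obstruction follows the adjunction argument behind Hartshorne's bound for curves of high self-intersection~\cite{Har}; see~\cite{LZ} for adjoint classes of symplectic surfaces. The surgeries we use come from~\cite{Goo,FH,Sal,Ts1}. Sections of genus two were already obtained by Dehornoy and Shannon, as reported in~\cite{D26}; we include a short construction.

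\subsection{Organisation of the paper}

Section~\ref{S:Prelim} recalls Fried's criterion. Section~\ref{S:Checker} introduces our first tool, \emph{weighted checkerboards}, and treats the embedded cases. Section~\ref{S:Tails} adds a second tool, \emph{tails}, and treats the remaining cases of (ii) and (iii). Section~\ref{S:Obstruction} proves that (i)--(iii) are the only cases, and Section~\ref{S:Embedded} completes Theorem~\ref{T:B}. For $g=0$ we rely on~\cite{D26}. The constructions for $g\ge1$ are located as follows.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Orbifold & Negative section & Section\\ \hline
$n\le 2g+6$, or $(g,n)=(1,9)$ & genus one, embedded & \ref{S:Small}\\
$n\ge 2g+7$ & genus two, embedded & \ref{S:Two}\\
$n\in\{2g+7,2g+8\}$, $n_2\ge4$ & genus one & \ref{S:Four}\\
$n=2g+7$, $n_2\in\{2,3\}$ & genus one & \ref{S:Seven}\\
$(g,n,n_2)=(2,11,1)$ & genus one & \ref{S:Eleven}\\ \hline
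\end{tabular}
\end{center}

\section{Preliminaries: Birkhoff sections and cohomology}\label{S:Prelim}

Write $\OO=\Hy/\Gamma$ and $M=\U\OO$, and let $\Sigma$ be the underlying surface of $\OO$. Up to orbit equivalence, the geodesic flow depends only on $g$ and the $p_i$~\cite{Gro}.

Let $X$ generate the geodesic flow. Let $H$ move a vector parallel to itself towards its left, and let $V$ rotate it counterclockwise. The coframe $(\alpha,\beta,\psi)$ dual to $(X,H,V)$ satisfies
\[d\alpha=\psi\wedge\beta,\qquad d\beta=\alpha\wedge\psi,\qquad d\psi=\alpha\wedge\beta .\]
We orient $M$ by $\alpha\wedge\beta\wedge\psi$. The plane field $\xi=\ker\psi$ is a positive contact structure, with Reeb field $V$. The plane field $\ker\beta$ is a negative one, with Reeb field $H$. Both contain $X$. Transversally to the orbits, the linearised flow is
\begin{equation}\label{E:Jacobi}
\dot\beta=\psi,\qquad\dot\psi=\beta .
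\end{equation}
By Stokes' formula for $\alpha$, every Birkhoff section has a negative boundary component. So a section is either negative or mixed.

Let $L=\bigcup\gamma_j$ be a finite union of periodic orbits. Let $\mu_j$ be the positive meridian of $\gamma_j$, and $\lambda_j$ its push-off along $V$. This framing agrees with those given by $\xi$ and by the stable foliation. For $\sigma\in H^1(M\setminus L)$, set
\[m_j=-\sigma(\mu_j),\qquad l_j=\sigma(\lambda_j).\]

\begin{theorem}[Fried~\cite{Fr82,Fr83}]\label{T:Fried}
Let $\sigma\in H^1(M\setminus L;\ZZ)$ be primitive, with all $m_j>0$. Then $\sigma$ is dual to a negative Birkhoff section $S$ bounded by $L$ if and only if all $l_j$ are positive and $\sigma$ is positive on every periodic orbit outside $L$. In that case $\partial S$ covers $\gamma_j$ exactly $m_j$ times, with $\gcd(m_j,l_j)$ components, and $\chi(S)=-\sum l_j$.
\end{theorem}

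Consequently
\begin{equation}\label{E:Genus}
2\,\mathrm{genus}(S)-2=\sum_j\big(l_j-\gcd(m_j,l_j)\big).
\end{equation}
The genus is thus never zero. It is one if and only if every ratio $m_j/l_j$ is an integer. The section is embedded if and only if every $m_j$ is $1$.

\section{Weighted checkerboards and the embedded cases}\label{S:Checker}

\subsection{Weighted checkerboards}

A \term{checkerboard} on $\OO$ is a cell decomposition of $\Sigma$ with black and white faces, in which every edge separates two faces of different colours. Each face has a marked centre, and each conic point is a vertex or a centre. We write $p_x$ for the order of a vertex or centre $x$, with $p_x=1$ at a regular point. Edges are oriented so that the black face is on their right.

A \term{corner} is a pair $(e,e')$ of consecutive edges of a face. Across each corner, draw an arc from the midpoint of $e'$ to the midpoint of $e$. These arcs form closed oriented curves, the \term{strands}. Conversely, take a system of oriented curves that cuts $\Sigma$ into discs, and such that along each curve the crossings come alternately from the left and from the right. It is the system of strands of a checkerboard. Counterclockwise regions give the black faces, clockwise regions the white faces, the other regions the vertices, and double points the edges.

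\begin{definition}
A checkerboard is \term{weighted} if it carries rational data with the following properties.
\begin{enumerate}[(W1)]
\item Each strand $z$ has a weight $m_z\ge0$. Each vertex and each face has a \term{level} $k$, which increases by $m_z$ when $z$ is crossed from right to left. Vertices have level $-1$, $0$ or $1$, and conic vertices have level $0$.
\item Each edge carries a number $u(e)\ge0$. Each corner at a vertex of nonzero level carries a number $a(c)\ge0$, and these numbers sum to $1$ around each such vertex.
\end{enumerate}
The \term{cost} of a closed oriented edge path is the sum of $u$ over its edges, plus a term for each passage through a vertex of level $-1$ (resp.\ $1$). That term is the sum of $a$ over the corners lying on the right (resp.\ left) of the path. Let $\pi(c)$ be the cost of the passage round a single corner $c$. Thus $\pi(c)=0$ at level $0$; $\pi(c)=a(c)$ for a black corner at level $-1$ or a white corner at level $1$; and $\pi(c)=1-a(c)$ otherwise.
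\begin{enumerate}[(W1),start=3]
\item For each face $f$, the sum $\sum_{e\in f}u(e)+\sum_{c\in f}\pi(c)$ equals $k(f)/p_f$ if $f$ is black and $-k(f)/p_f$ if $f$ is white.
\item Every closed oriented edge path of cost zero avoids the conic points and lies in a disc containing at most one of them.
\end{enumerate}
\end{definition}

When a strand $z$ crosses an edge $e$, let $m'_e$ be the weight of the other branch through the midpoint of $e$. Summing over the edges and corners met by $z$, with multiplicity, set
\begin{equation}\label{E:l}
l_z=\tfrac12\sum m'_e-\sum u(e)-\sum\pi(c).
\end{equation}
We also need two geometric conditions.
\begin{enumerate}[(G1)]
\item In the universal cover of $\OO$, either all faces have at least $3$ sides and all vertices have degree at least $6$ (case $q=3$), or all faces have at least $4$ sides and all vertices have degree at least $4$ (case $q=4$).
\item No two strands are freely homotopic in $\OO$ as oriented curves.
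\end{enumerate}

\begin{proposition}\label{P:Criterion}
Suppose that a weighted checkerboard satisfies (G1) and (G2), and that all $l_z$ are positive. Then the geodesics homotopic to the strands of positive weight bound a negative Birkhoff section. Its numbers $(m_j,l_j)$ are the $(m_z,l_z)$ up to a common factor. This factor is $1$ if all the data are integers and some $m_z$ equals $1$.
\end{proposition}

\subsection{Proof of Proposition~\ref{P:Criterion}}

\subsubsection{Choice of the metric}
Build each face from Euclidean isosceles triangles, one for each side, with base $1$ and apex angle $2\pi/q$ at the centre. The strands, drawn with straight arcs, are then geodesics. By (G1), all cone angles in the universal cover are at least $2\pi$. Rounding off the cone points inside small discs gives a smooth orbifold metric $\mathfrak g_0$ of nonpositive curvature. In the universal cover the strands cut the plane into convex regions, one around each vertex and one around each centre.

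Let $e^{2w}\mathfrak g_0$ be hyperbolic. The metrics $e^{2tw}\mathfrak g_0$ have negative curvature for $0<t\le1$. Their closed geodesics move by an isotopy of framed links in $M$, and subconverge to closed geodesics of $\mathfrak g_0$ as $t\to0$. Two homotopic closed geodesics of $\mathfrak g_0$ are joined by parallel geodesics in a flat strip, and in $M$ these never meet an orbit from another homotopy class. By (G2), we may therefore check the hypotheses of Theorem~\ref{T:Fried} on the closed geodesics of $\mathfrak g_0$. Let $L$ be the lift of the strands of positive weight.

\subsubsection{Choice of the cohomology class}
Let $\Sigma^\circ$ be $\Sigma$ minus small discs around the vertices and centres. Let $\nu$ be a unit vector field on $\Sigma^\circ$ that follows the oriented edges and circles round the centre of each face. We can choose it to have negative scalar product with the strands.

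Rotating the lifted strands onto $-\nu$ sweeps out vertical strips, which we count with multiplicities $m_z$. Add the graph of $-\nu$ over each region, with multiplicity its level. By (W1) this gives a relative chain in $\U\Sigma^\circ$ bounded by the lifted strands, with multiplicities $-m_z$. Its dual class $\sigma_0$ vanishes on the graph of $\nu$, and takes the value $-k$ on a fibre of level $k$.

The surface $\Sigma^\circ$ retracts onto the graph formed by the edges and by small arcs following $\nu$ round the corners. Let $\eta\in H^1(\Sigma^\circ;\QQ)$ take the values $u(e)$ and $\pi(c)$ on these pieces. Set $\sigma=\sigma_0+\eta$, where $\eta$ is pulled back to $\U\Sigma^\circ$.

Consider a removed disc, with counterclockwise boundary $\partial$, order $p$ and level $k$. Let $i$ be the index of $\nu$ there, computed in the universal cover. The class $\sigma$ extends over the solid torus above the disc if and only if $p\,\eta(\partial)+ik=0$. At a centre $i=1$, and this is (W3). At a vertex of level $0$, both terms vanish. At a vertex of level $\pm1$ and degree $d$, we have $i=1-d/2$, and (W2) gives
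\[\eta(\partial)=\sum_{\text{black}}\pi(c)-\sum_{\text{white}}\pi(c)=k\,(d/2-1).\]
So $\sigma$ extends to $M\setminus L$. It is integral if the data are.

\emph{The value of $\sigma$ on the tangent lift of a closed oriented edge path is the cost of the path.} Indeed, let the path go round a vertex of level $k$ through the corners on its right. There are $j+1$ black ones and $j$ white ones, for some $j$. The tangent makes $j$ turns relative to $\nu$. So this passage contributes $\sum_{\text{black}}\pi-\sum_{\text{white}}\pi-kj$, the sums being over these corners. For each of the three values of $k$, this is the cost of the passage.

\subsubsection{Computation of the self-linking}
Let $\bar z$ be the lift of the strand $z$ with its orientation reversed. It can be rotated onto $\nu$ without meeting $L$, so $\sigma(\bar z)=\sum u(e)+\sum\pi(c)$. The annulus of vectors based on $z$ and pointing to its left joins $\lambda_z$ to $\bar z$. It is crossed positively by the strands that cross $z$ from right to left. Since the level is single-valued, these have total weight $\frac12\sum m'_e$. Hence $\sigma(\lambda_z)+\sigma(\bar z)=\frac12\sum m'_e$, that is, $\sigma(\lambda_z)=l_z$. For a strand of weight zero, this is the value of $\sigma$ on the orbit itself.

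\subsubsection{Intersection with the orbits of the geodesic flow}
Let $\delta$ be a closed geodesic that is not homotopic to a strand. We deform it into an oriented edge path without ever making it positively tangent to a strand. This is immediate if $\delta$ is a reversed strand.

Otherwise, push $\delta$ slightly off the double points and work in the universal cover. There $\delta$ crosses each region along a simple arc joining two different sides. Suppose that it enters the region of a face through the side facing a vertex $v$, and leaves through the side facing $v'$. Push this arc onto the oriented boundary of the face, from $v$ to $v'$. The sides swept over are those facing the intermediate vertices, and they are oriented against this path. So only tangencies between opposite vectors occur. After doing this in every face, the curve crosses each vertex region along a simple arc from an incoming edge to an outgoing one.

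Thus the value of $\sigma$ on the lift of $\delta$ is the cost of an oriented edge path homotopic to $\delta$. This cost is positive by (W4), since $\delta$ has infinite order in $\Gamma$. Theorem~\ref{T:Fried} applies to the primitive multiple of $\sigma$. \qed

\begin{remark}\label{R:Flat}
Two homotopic strands have lifts that bound a flat strip, and this strip lies on the left of one of them. So when $q=3$, condition (G2) holds as soon as every strand cuts a corner of a black face with more than three sides, or a white corner at a vertex of degree more than six. Sides and degrees are counted in the universal cover.
\end{remark}

\subsection{Embedded sections when $n\le 2g+6$ or $(g,n)=(1,9)$}\label{S:Small}

Let $g\ge1$. In this section and the next, all strands have weight $1$, and vertices, black faces and white faces have levels $0$, $1$ and $-1$.

\subsubsection{The case $n\le 2g+6$ and $(g,n)\ne(1,1)$}
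Take the Birkhoff--Fried system of simple closed curves $\alpha_1,\dots,\alpha_{2g+2}$ on $\Sigma$, in which cyclically consecutive curves cross once. Its complement consists of four discs $A,B,C,D$, which occur in this cyclic order around every crossing. Replace each $\alpha_i$ by the boundary of a thin neighbourhood, its \term{band}. Orient this boundary so that the band is on its left for even $i$, and on its right for odd $i$.

We get a checkerboard whose faces are squares. It has $2g+2$ vertices of degree $4$ at the crossings, and four vertices $A,B,C,D$ of degree $2g+2$. Put the conic points at any $n$ of these $2g+6$ vertices. If $g=1$, include $\alpha_1\cap\alpha_2$ and $\alpha_3\cap\alpha_4$ among them. Then (G1) holds with $q=4$. For $g\ge2$, (G2) already holds in $\Sigma$. For $g=1$ it holds because equally oriented parallel strands are separated on both sides by conic points.

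Set $u(e)=1$ if $e$ ends at $A$ or $C$, and $u(e)=0$ otherwise. Each face contains one edge with $u=1$, which gives (W3). At a crossing, the incoming edges come from one of the pairs $\{A,C\}$, $\{B,D\}$ and the outgoing edges go to the other. So every closed oriented path visits $A$ or $C$, which gives (W4). Each strand crosses four edges, one of which has $u=1$, so $l_z=1$. Proposition~\ref{P:Criterion} and~\eqref{E:Genus} give an embedded section of genus one.

\subsubsection{The cases $(g,n)=(1,1)$ and $(1,9)$}
Let $\zeta=e^{2\pi i/3}$. Tile the plane by equilateral triangles with vertex set $\ZZ[\zeta]$, and orient the edges along $1,\zeta,\zeta^2$. Take the quotient by $(1-\zeta)\ZZ[\zeta]$, respectively by $3\ZZ[\zeta]$. We get a checkerboard on the torus with three, respectively nine, vertices of degree $6$. Make one vertex conic in the first case, and all nine in the second. Condition (G1) holds with $q=3$. In the first case the three strands have distinct homology classes. In the second, (G2) follows from Remark~\ref{R:Flat}.

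Set $u(e)=1$ if $e$ ends in $(1-\zeta)\ZZ[\zeta]$, and $u(e)=0$ otherwise. Exactly every third edge of an oriented path has $u=1$. This gives (W3) and (W4). Each strand crosses six edges, so $l_z=3-2=1$, and we conclude as before.

\subsection{Sections of genus two when $n\ge 2g+7$}\label{S:Two}

Start from the checkerboard built on $\alpha_1,\dots,\alpha_{2g+2}$. Let $r\ge5$ be the odd one of the two numbers $n-2g-2$ and $n-2g-3$. Choose an edge $e$ ending at $B$. Split $B$ into a vertex $B'$, which keeps only $e$, and a vertex $B''$, which keeps the other edges.

Add vertices $b_1,\dots,b_r$ and edges $x_i,y_i$, so that the path $x_iy_i$ passes through $b_i$. It goes from $B'$ to $B''$ for odd $i$, and from $B''$ to $B'$ for even $i$. Insert $x_1y_1$ after $e$ in the black face of $e$, and $x_ry_r$ after $e$ in the white face of $e$. Add the squares $(x_i,y_i,x_{i+1},y_{i+1})$, white for odd $i$ and black for even $i$. The new strands are loops around $b_i$ and $b_{i+1}$.

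Put conic points at the $b_i$, at the $2g+2$ crossings, and at $A$ if one is left over. Then (G1) holds with $q=4$. Condition (G2) holds as before, since the new strands bound discs containing distinct pairs of conic points.

Set $u(x_i)=1$ for even $i$, and $u=0$ on the other new edges. Then (W3) holds. A closed path of cost zero can use no old edge, since deleting its new edges would leave an old closed path of cost zero. It cannot consist of new edges either, since returning from $B''$ to $B'$ costs $1$. So (W4) holds. The two strands through $e$ now have $l_z=2$, and all the others have $l_z=1$. By~\eqref{E:Genus} the section has genus two.

\section{Tails and the cases with conic points of order two}\label{S:Tails}

\subsection{Tails}

A tail creates $N$ conic points next to a strand with $m_z=N$ and $l_z=1$.

\begin{lemma}\label{L:Tail}
In a weighted checkerboard, let $c=(e,e')$ be a black corner at a vertex $v$ of level $-1$, with $a(c)>0$. Suppose that the strand $z$ cutting $c$ has $m_z=N\ge2$ and $l_z=1$. Then the checkerboard can be modified inside $c$ into a weighted checkerboard on the orbifold with $N$ more conic points, of any given orders at least $3$, so that:
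\begin{enumerate}[(a)]
\item $l_z$ becomes $N$, and the other old strands keep their $m$ and $l$;
\item there are $N-1$ new strands, with $m=l=1,\dots,N-1$, and each cuts a white corner at $v$;
\item the new faces and vertices satisfy (G1) with $q=3$, the face of $c$ gains two sides, and the degree of $v$ increases.
\end{enumerate}
\end{lemma}

\begin{proof}
Add loops $t_1,\dots,t_{N-1}$ at $v$, vertices $b_2,\dots,b_N$, and edges $x_i$ from $v$ to $b_i$ and $y_i$ from $b_i$ to $v$. Insert $x_Ny_N$ between $e$ and $e'$ in the face of $c$. Fill the disc that it bounds with the following faces:
\begin{itemize}
\item white triangles $(t_i,x_{i+1},y_{i+1})$ of level $-i-1$, for $1\le i<N$;
\item black triangles $(t_i,x_i,y_i)$ of level $i-1$, for $2\le i<N$;
\item a black monogon $(t_1)$ of level $0$, with centre $b_1$.
\end{itemize}
The new conic points are $b_1,\dots,b_N$, all of level $0$. Part (c) is clear.

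The strand $z$ now also crosses $x_N$ and $y_N$. For $1\le i<N$ there is a new figure-eight strand of weight $i$. It crosses $t_i$ twice, $x_{i+1}$ and $y_{i+1}$ once, and $x_i$ and $y_i$ once if $i\ge2$. Condition (W1) holds.

Set $u(t_i)=i-1$ and $u(x_i)=u(y_i)=0$. Give the corner $(e,x_N)$ the number $a(c)$, and the other new corners at $v$ the number $0$. Each new white triangle has two corners with $\pi=1$, and (W3) follows. In~\eqref{E:l}, the strand $z$ gains $N-1$, and the $i$-th new strand has $l=3i-2(i-1)-2=i$.

Consider a closed path of cost zero. It avoids $t_i$ for $i\ge2$. A passage from any other edge to some $x_j$ has the corner $(e,x_N)$ on its right, so the path avoids all $x_j$, and hence all $y_j$. A passage from an old edge to $t_1$ also has that corner on its right. So the path is a multiple of $t_1$, or an old path of cost zero. This proves (W4).
\end{proof}

\subsection{The cases $n\in\{2g+7,2g+8\}$ and $n_2\ge4$}\label{S:Four}

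Take a chain $\alpha_1,\dots,\alpha_{2g+1}$ of simple closed curves on $\Sigma$. Its complement consists of two discs $U$ and $U'$. Add two short arcs $\alpha_0$ and $\alpha_{2g+2}$, crossing $\alpha_1$ and $\alpha_{2g+1}$ once respectively. Put conic points of order $2$ at their four endpoints.

Replace every $\alpha_i$ by the boundary of its band, oriented as in Section~\ref{S:Small}. The faces are squares, together with four bigons centred at the endpoints of the arcs. The vertices are the $2g+2$ crossings and $U,U'$, the last two having degree $4g+4$. Put the remaining conic points at the crossings, at $U$, and also at $U'$ if $n=2g+8$. Then (G1) holds with $q=3$, and (G2) follows from Remark~\ref{R:Flat}.

Give every strand weight $2$, every vertex level $0$, every face level $\pm2$, and every edge $u=\frac12$. Conditions (W1)--(W4) hold. Each strand crosses four edges, so $l_z=4-2=2=m_z$. The section has genus one.

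\subsection{The case $n=2g+7$ and $n_2\in\{2,3\}$}\label{S:Seven}

\subsubsection{Choice of the strands}
In the previous diagram, erase the strands that come from $\alpha_{2g+1}$ and $\alpha_{2g+2}$. Draw an annular neighbourhood of $\alpha_{2g+1}$ with its core vertical. The band of $\alpha_{2g}$ crosses it horizontally. This band is bounded below by a strand $z$ going east, and above by a strand $z'$ going west.

Add four closed curves $z_1,z_2,z_3,z_4$ parallel to the core, with weights $1,0,1,2$. The curves $z_1,z_3$ go north, and $z_2,z_4$ go south. From west to east, they meet $z$ at $e_1,\dots,e_4$ and $z'$ at $e'_1,\dots,e'_4$. Inside the band, $z_2$ and $z_3$ cross twice, at $f$ near $z$ and at $f'$ near $z'$. Outside the band, $z_3$ and $z_4$ cross twice, at $h$ near $z$ and at $h'$ near $z'$. There are no other new crossings.

Crossings alternate along each curve, so we have a checkerboard. The vertices $U,U'$ still have level $0$. There are three new vertices, all of degree $6$:
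\begin{itemize}
\item $P$, of level $1$, inside the band just east of $z_1$;
\item $P'$, of level $0$, inside the band just west of $z_4$;
\item $Q$, of level $-1$, outside the band just east of $z_2$.
\end{itemize}

\subsubsection{Choice of the weights}
Keep $u=\frac12$ on the old edges. Give primed and unprimed edges the same values, namely
\[u(e_1)=u(e_2)=u(e_3)=\tfrac16,\qquad u(e_4)=\tfrac12,\qquad u(f)=0,\qquad u(h)=\tfrac13 .\]
At $P$, set $a=\frac13$ on the three black corners. At $Q$, set $a=\frac13$ on the corner of the bigon and $a=\frac23$ on the corner of the square. Set $a=0$ on the other corners at $P$ and $Q$. The table lists the new faces, and shows that (W3) holds. Each triangle also has a primed copy.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|c|}
\hline
Edges & Colour & Level & $\sum u$ & $\sum\pi$\\ \hline
$e_1,e_1'$ and two old edges & black & $2$ & $4/3$ & $2/3$\\
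$e_4,e_4'$ and two old edges & black & $2$ & $2$ & $0$\\
$e_2,e_3,f$ & black & $1$ & $1/3$ & $2/3$\\
$h,h'$ & black & $1$ & $2/3$ & $1/3$\\
$f,f'$ & white & $0$ & $0$ & $0$\\
$e_1,e_2,e_2',e_1'$ & white & $-1$ & $2/3$ & $1/3$\\
$e_3,e_4,h$ & white & $-2$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
A closed path of cost zero uses only $f$ and $f'$, so (W4) holds.

\subsubsection{Computation of the genus}
Formula~\eqref{E:l} gives
\begin{gather*}
l_z=l_{z'}=4-2-0=2,\qquad l_{z_1}=2-\tfrac13-\tfrac23=1,\qquad l_{z_2}=3-\tfrac13-\tfrac53=1,\\
l_{z_3}=4-1-2=1,\qquad l_{z_4}=3-\tfrac53-\tfrac13=1 .
\end{gather*}
The other strands still have $m=l=2$. The strand $z_4$ has weight $2$ and cuts the corner of the black bigon at $Q$. Apply Lemma~\ref{L:Tail} to that corner. Now every strand of positive weight has $m=l$.

The conic points are placed as follows. Two points of order $2$ are the endpoints of $\alpha_0$. Two points of order at least $3$ go to the tail; they exist because $n_2\le3$. The other $2g+3$ go to the $2g$ remaining crossings of the chain, to $U$ and $U'$, and to the centre of the white bigon. This last face has level $0$, so (W3) is unaffected.

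Condition (G1) holds with $q=3$. The strands $z_2$, $z_3$ and the strand of the tail cut white corners at $Q$, which now has degree more than six. All the other strands pass through black squares. So (G2) follows from Remark~\ref{R:Flat}, and we get a section of genus one.

\subsection{The case $(g,n,n_2)=(2,11,1)$}\label{S:Eleven}

Glue six triangles along nine edges $x_i,y_i,w_i$ ($i=1,2,3$), with the following cyclic words:
\begin{align*}
\text{black:}&\quad (y_1,x_3,w_1),\quad (y_2,x_2,w_2),\quad (y_3,x_1,w_3);\\
\text{white:}&\quad (x_1,y_2,w_1),\quad (x_2,y_1,w_2),\quad (x_3,y_3,w_3).
\end{align*}
This is the L-shaped surface made of three squares, each cut along a diagonal. It has genus $2$ and a single vertex $v$, of degree $18$. Put the conic point of order $2$ at the centre of $(y_1,x_3,w_1)$.

Give all strands weight $5$. Give $v$ level $-1$, so that black faces have level $4$ and white faces level $-6$. Set $a=\frac1{18}$ on every corner, and
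\begin{gather*}
u(x_3)=u(y_1)=\tfrac16,\qquad u(x_1)=u(y_2)=\tfrac56,\qquad u(x_2)=u(y_3)=\tfrac52,\\
u(w_1)=\tfrac32,\qquad u(w_2)=u(w_3)=\tfrac12 .
\end{gather*}
The black faces have $\sum\pi=\frac16$ and $\sum u=\frac{11}6,\frac{23}6,\frac{23}6$. The white faces have $\sum\pi=\frac{17}6$ and $\sum u=\frac{19}6$. So (W3) holds, and (W4) holds because $u>0$. There are five strands:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
Edges crossed & $\frac12\sum m'$ & $\sum u$ & $\sum\pi$ & $l$\\ \hline
$w_3,y_3$ & $5$ & $3$ & $1$ & $1$\\
$x_2,w_2$ & $5$ & $3$ & $1$ & $1$\\
$w_1,y_1,w_2,y_2$ & $10$ & $3$ & $2$ & $5$\\
$x_3,w_1,x_1,w_3$ & $10$ & $3$ & $2$ & $5$\\
$y_1,x_3,y_3,x_1,y_2,x_2$ & $15$ & $7$ & $3$ & $5$\\ \hline
\end{tabular}
\end{center}
Apply Lemma~\ref{L:Tail} with $N=5$ to the black corners $(w_3,y_3)$ and $(x_2,w_2)$. This adds ten conic points of arbitrary orders at least $3$, and every strand now has $m=l$. Condition (G1) holds with $q=3$. Every strand cuts a white corner at $v$, so (G2) holds too. We get a section of genus one.

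This completes the existence statements in Theorems~\ref{T:A} and~\ref{T:B}.

\section{The obstruction and the end of the proof of Theorem~\ref{T:A}}\label{S:Obstruction}

\subsection{A rational symplectic 4-manifold}

\begin{proposition}\label{P:Y}
Suppose that the geodesic flow has a negative Birkhoff section of genus one. Then there is a closed rational symplectic 4-manifold $Y$ containing:
\begin{itemize}
\item a symplectic surface $C$ of genus $g$, with $C^2=2g-2$;
\item for each conic point, a chain $R_{i,1},\dots,R_{i,p_i-1}$ of symplectic spheres of square $-2$.
\end{itemize}
Consecutive spheres of a chain meet once positively, so do $R_{i,1}$ and $C$, and there are no other intersections. The space of linear relations between the $R_{i,j}$ in $H_2(Y;\FF_2)$ has dimension at most one.
\end{proposition}

Let $S$ be the section. By~\eqref{E:Genus}, the numbers $s_j=m_j/l_j$ are positive integers. The boundary slope of $S$ along $\gamma_j$ is $\mu_j+s_j\lambda_j$. So the manifold $M'$ obtained by $1/s_j$-surgery on each $\gamma_j$ is a torus bundle over the circle, and $\lambda_j$ has degree $l_j$ over that circle. Equivalently, $M'$ is obtained by $(+1)$-surgeries on $s_j$ parallel copies of $\lambda_j$.

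\subsubsection{Choice of the surgery annuli}
We perform these surgeries as in~\cite{FH,Sal}. Consider the annulus of vectors based on the geodesic under $\gamma_j$ and making an angle $\theta\in(0,\theta_0)$ with it. For small $\theta_0$ these annuli are embedded and disjoint, and an orbit takes time at least $1$ between two crossings of their union.

Let $t$ be arclength and $w=\log\tan(\theta/2)$. On the annulus, $\beta=-\sin\theta\,dt$ and $\psi=\sin\theta\,dw$. Let $y$ be the hyperbolic tangent of the flow time from the annulus. By~\eqref{E:Jacobi}, near the annulus we have $\xi=\ker(dw-y\,dt)$. In particular the circles $\{w=\text{const},\,y=0\}$ are Legendrian copies of $\lambda_j$.

Cut along $s_j$ disjoint compact subannuli, and reglue each by
\[(t,w,y)\longmapsto\Big(t+\tau(w),\ w,\ \frac{y}{1+\tau'(w)y}\Big).\]
Here $\tau$ makes one full turn, in the direction that gives a $(+1)$-surgery. This map preserves $\xi$ and the oriented orbits. We obtain on $M'$ a flow and a contact structure $\xi'$ tangent to it.

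Since $w$ ranges over a half-line, we can take $\tau'$ as small as we wish. The linearised flow is then~\eqref{E:Jacobi}, interrupted at times at least $1$ apart by the small shears $(\beta,\psi)\mapsto(\beta-\tau'\psi,\psi)$. So the new flow is Anosov, with invariant directions close to $\beta=\pm\psi$. Its weak foliations are therefore orientable and transverse to $\xi'$.

\subsubsection{Identification of the contact structure}
An Anosov flow on a torus bundle is a time change of the suspension of an Anosov diffeomorphism of the torus~\cite{Pla}. That diffeomorphism is joined to a linear one through Anosov diffeomorphisms~\cite[Theorem~1]{FG}. For a given Anosov flow, the contact structures that contain the flow direction and lie in a given quadrant between the weak foliations exist and are isotopic to each other~\cite{Hoz}. They deform with the flow.

By Gray's theorem, $(M',\xi')$ is thus a linear mapping torus with the contact structure $\ker(e^{-t}dx_1+e^{t}dx_2)$, where $x_1,x_2$ are suitable eigencoordinates. This is the link of a cusp singularity. Its resolution $N$ is a strong symplectic filling of $(M',\xi')$. We use the following properties from~\cite{Hir}. The manifold $N$ retracts onto a cycle $D$ of rational curves with negative definite intersection form. Its canonical class is $-D$. The map $\pi_1(M')\to\pi_1(N)=\ZZ$ is the degree over the circle.

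In particular $\xi'$ is tight. Each regluing took place inside a standard neighbourhood of a Legendrian circle, and replaced it by a tight solid torus. So it is a contact $(+1)$-surgery. By the cancellation lemma~\cite{DG}, $(M,\xi)$ is obtained from $(M',\xi')$ by Legendrian surgery on push-offs of these circles.

Let $W$ be the corresponding Weinstein cobordism from $M'$ to $M$. The push-offs are everywhere transverse to the flow. So their rotation numbers vanish for the trivialisation of $\xi'$ given by the flow, and $c_1(W)=0$~\cite{Gom}. Their degrees over the circle are the nonzero numbers $l_j$. Hence $Y_-=N\cup W$ is a strong filling of $(M,\xi)$ with finite cyclic fundamental group.

\subsubsection{Closing up}
The Reeb flow of $\psi$ is the rotation of the fibres. A symplectic cut of the symplectisation therefore gives a concave cap for $(M,\xi)$. It is the orbifold disc bundle of the cotangent bundle of $\OO$, with symplectic zero section. Above the $i$-th conic point it has the singularity $\mathbb C^2/(\ZZ/p_i)$ with weights $(1,-1)$.

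Resolve these singularities in their toric models, and call the result $Y_+$. It retracts onto a configuration $C\cup\bigcup R_{i,j}$ as in the statement, with
\[C^2=\Big(2g-2+\sum(1-1/p_i)\Big)-\sum(1-1/p_i)=2g-2 .\]
Set $Y=Y_-\cup Y_+$. Then $b_1(Y)=0$.

By adjunction, $c_1$ vanishes on $H_2(Y_+)$. It also vanishes on $W$. Since $H^1(Y_+;\QQ)\to H^1(M;\QQ)$ is onto, the Mayer--Vietoris sequence shows that $c_1$ vanishes rationally on $W\cup Y_+$. So $c_1(Y)$ is dual to a rational combination of the components of $D$. It has the same products as $D$ with these components, and their intersection form is definite. Hence $c_1(Y)$ is dual to $D$, and $c_1\cdot[\omega]>0$. A closed symplectic 4-manifold with this property is a blow-up of a rational or ruled surface~\cite{Liu,OO}. As $b_1=0$, the manifold $Y$ is rational.

Finally, the kernel of $H_2(Y_+;\FF_2)\to H_2(Y;\FF_2)$ is a quotient of $H_3(Y,Y_+;\FF_2)\cong H^1(Y_-;\FF_2)$, which has dimension at most one. Proposition~\ref{P:Y} is proved. \qed

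\subsection{Counting the conic points}

Assume now that $g\ge1$, and let $Y$ be as in Proposition~\ref{P:Y}. Its intersection form is unimodular with $b^+=1$, and its canonical class $K$ satisfies $K^2=10-b_2$. Let $\EE$ be the set of classes of smoothly embedded spheres with $E^2=K\cdot E=-1$. We use the following standard consequences of the work of Taubes and Li--Liu~\cite{Tau,LL1,LL2}, in which $J$ is a compatible almost complex structure.
\begin{itemize}
\item Every class in $\EE$ is represented by a union of $J$-spheres for every $J$, and by an embedded $J$-sphere for generic $J$.
\item For generic $J$, every irreducible $J$-curve of negative square has its class in $\EE$.
\item A nonzero class $A$ with $A^2\ge K\cdot A$ and $\omega(K-A)<0$ is represented by a $J$-curve.
\end{itemize}
In particular, distinct classes of $\EE$ have nonnegative product, and $C\cdot E\ge0$ for all $E\in\EE$.

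Let $\NN$ be the set of real classes in the closed forward light cone that are nonnegative on $\EE$. Let $\mathcal C$ be the convex cone spanned by $\EE$ and $\NN$. Classes in $\NN$ are nonnegative on $\mathcal C$. Adjunction gives $K\cdot C=0$. Since $g\ge1$, the third fact applies to $A=K+C$, and so $K+C\in\mathcal C$.

\subsubsection{The adjoint class}
The reflections in the $R_{i,j}$ generate a finite group $G$. They are induced by diffeomorphisms and fix $K$, so they preserve $\EE$, $\NN$ and $\mathcal C$. The average of $C$ under $G$ is
\[\bar C=C+\sum_{i,j}\frac{p_i-j}{p_i}R_{i,j},\qquad\text{with}\quad \bar C^2=2g-2+\sum_i\Big(1-\frac1{p_i}\Big).\]
Thus $K+\bar C\in\mathcal C$, and $b_E:=\bar C\cdot E\ge0$ for all $E\in\EE$. Let $\EE_0$ be the set of those $E$ with $b_E<1$, that is, with $(K+\bar C)\cdot E<0$.

If two classes of $\EE$ have positive product, their sum lies in $\NN$, so they are not both in $\EE_0$. Hence the classes of $\EE_0$ are pairwise orthogonal, and finite in number. Let
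\[\Delta=K+\bar C-\sum_{E\in\EE_0}(1-b_E)E .\]
This class is $G$-invariant and orthogonal to $\EE_0$.

\emph{We claim that $\Delta^2\ge0$.} Write $K+\bar C=B+\sum x_EE$ with $B\in\NN$ and $x_E\ge0$. Taking the product with $E\in\EE_0$ gives $x_E\ge1-b_E$. So $\Delta\in\mathcal C$, and $\Delta$ is nonnegative on $\NN$. Now let $E'\in\EE\setminus\EE_0$. If $E'$ is orthogonal to $\EE_0$, then $\Delta\cdot E'=(K+\bar C)\cdot E'\ge0$. Otherwise $E+E'\in\NN$ for some $E\in\EE_0$, and $\Delta\cdot E'=\Delta\cdot(E+E')\ge0$. So $\Delta$ is nonnegative on all of $\mathcal C$, which proves the claim.

\subsubsection{Position of the chains}
The group $G$ permutes $\EE_0$. Suppose that $R=R_{i,j}$ is not orthogonal to some $E\in\EE_0$. Then $E'=E+(E\cdot R)R$ lies in $\EE_0$ and is orthogonal to $E$, so $R=\pm(E-E')$. The neighbours of $R$ in its chain are then not orthogonal to $\EE_0$ either. So each chain is of one of two kinds:
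\begin{itemize}
\item it is orthogonal to $\EE_0$;
\item it has the form $R_{i,j}=\pm(E_j-E_{j+1})$, with $E_1,\dots,E_{p_i}\in\EE_0$.
\end{itemize}
Let $I$ be the set of indices of the chains of the first kind. Distinct chains of the second kind involve distinct classes of $\EE_0$.

For a chain of the second kind, the nonnegative integers $C\cdot E_2,\dots,C\cdot E_{p_i}$ are equal, and $C\cdot E_1$ differs from them by one. Their mean is the common value $b$ of the $b_{E_j}$, and $b<1$. So $b$ is $1/p_i$ or $1-1/p_i$. A class of $\EE_0$ involved in no chain is $G$-invariant, so it has $b_E=C\cdot E=0$.

\subsubsection{Two inequalities}
Let $\rho\ge1$ be the dimension of the orthogonal complement of $\EE_0$ and of all the chains. Then $b_2=\rho+|\EE_0|+\sum_I(p_i-1)$. From $\Delta^2=K^2+\bar C^2+\sum(1-b_E)^2$ we get
\[\Delta^2=2g+8-\rho-\sum_{i\in I}(p_i-1)+\sum_{i=1}^n\Big(1-\frac1{p_i}\Big)-\sum_{E\in\EE_0}b_E(2-b_E).\]
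A chain of the second kind contributes at least $2-1/p_i$ to the last sum. Let $t$ be the number of $i\in I$ with $p_i=2$. Let $s$ be the sum of $p_i+1/p_i-3$ over the other $i\in I$. A term of $s$ is $\frac13$ if $p_i=3$, and at least $\frac54$ otherwise. We obtain
\begin{equation}\label{E:Main}
(n-2g-7)+\Delta^2+s\ \le\ 1-\rho+\frac t2 .
\end{equation}

The lattice $\Lambda=\EE_0^\perp$ is unimodular of rank $\rho+\sum_I(p_i-1)$, and contains the chains of the first kind. Take every other sphere in each of these chains. This gives $\sum_I\lfloor p_i/2\rfloor$ pairwise orthogonal classes of square $-2$. By Proposition~\ref{P:Y}, they span a totally isotropic subspace of $\Lambda\otimes\FF_2$ of dimension at least $\sum_I\lfloor p_i/2\rfloor-1$. That dimension is at most half the rank of $\Lambda$. Hence
\begin{equation}\label{E:Mod2}
t\le\rho+2 .
\end{equation}

The class $K'=K-\sum_{\EE_0}E$ lies in $\Lambda$, is orthogonal to the chains, and has $K'^2=10-\rho-\sum_I(p_i-1)$. A chain of the second kind contributes exactly $1-1/p_i$ to $\sum b_E(1-b_E)$. Computing $\Delta\cdot\bar C$ in two ways therefore gives
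\begin{equation}\label{E:g}
2g-2+\sum_{i\in I}\Big(1-\frac1{p_i}\Big)=\Delta^2-\Delta\cdot K' .
\end{equation}

\subsubsection{Conclusion}
By~\eqref{E:Mod2}, the right-hand side of~\eqref{E:Main} is at most $2-\rho/2<2$. So $n\le 2g+8$.

\emph{Suppose that $n=2g+8$.} Then~\eqref{E:Main} gives $t\ge2\rho$. If $\rho\ge2$, then $n_2\ge t\ge4$, which is (iii). If $\rho=1$, then $t\le3$ and $s\le t/2-1$. So the orders indexed by $I$ are $(2,2)$, $(2,2,2)$ or $(2,2,2,3)$. The class $K'$ and these chains span a sublattice of finite index in $\Lambda$. Its discriminant is $K'^2\prod_Ip_i$, which equals $28$, $48$ or $96$. This is impossible, because the discriminant must be the square of the index.

\emph{Suppose that $n=2g+7$ and $n_2\le1$.} Then $t\le1$, so~\eqref{E:Main} gives $\rho=1$ and $\Delta^2+s\le t/2$. The classes $\Delta$ and $K'$ lie on the same positive line. If $t=0$, then $\Delta=0$, and~\eqref{E:g} gives $g=1$. If $t=1$, then $\Delta^2\le\frac12$ and $K'^2\le8$, so $|\Delta\cdot K'|\le2$. Then~\eqref{E:g} gives $2g-\frac32\le\frac52$, that is, $g\le2$. In both cases (ii) holds. It also holds if $n=2g+7$ and $n_2\ge2$.

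Together with Sections~\ref{S:Checker} and~\ref{S:Tails}, this proves Theorem~\ref{T:A}. \qed

\section{Raising the orders and the proof of Theorem~\ref{T:B}}\label{S:Embedded}

\begin{proposition}\label{P:Raise}
Suppose that the geodesic flow of $\OO$ has an embedded negative Birkhoff section of genus one. Let $\OO'$ be obtained by raising the order of one conic point from $p$ to $p+1$. Then the geodesic flow of $\OO'$ also has such a section.
\end{proposition}

Apply this to every conic point of order $2$. We reach an orbifold with the same $g$ and $n$, and with $n_2=0$. By Theorem~\ref{T:A} it is of small type or has $(g,n)=(1,9)$. So Theorem~\ref{T:B} follows from the proposition, which we now prove.

Let $\sigma$ be the class of the section, so that all $m_j$ and $l_j$ equal $1$. Let $x\in\Hy$ lift the conic point, and let $\Gamma_x$ be its stabiliser.

\subsection{Choice of the surgery curve}
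Let $\kappa_r\subset M$ be the image of the fibre of the conic point under the time-$r$ map of $H$. It is an embedded circle tangent to $\ker\beta$. It consists of vectors tangent to the circle of radius $|r|$ about $x$. In $\U\Hy$, the lifts of the $\kappa_r$ around $x$ form a surface that meets each orbit once. We identify this surface with the annulus $\mathcal G$ of oriented geodesics.

As $r$ increases, $\kappa_r$ crosses $L$ transversally and always with the same sign. This happens infinitely often as $r\to+\infty$ and as $r\to-\infty$. Each intersection point changes $\sigma(\kappa_r)$ by one. At a radius with several intersection points, a small perturbation can pass each of them on either side. So some $\kappa_{r_0}$ has arbitrarily small perturbations $\kappa$, disjoint from $L$, with $\sigma(\kappa)=0$.

By~\eqref{E:Jacobi}, along each orbit the plane $\ker\beta$ turns strictly monotonically, through less than a half-turn. So we can slide $\kappa$ along the flow to make it tangent to $\ker\beta$ again.

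\subsection{The surgered flow}
Push $\kappa$ by the flow of $H$ for times $s\in[-\varepsilon,\varepsilon]$. This gives an embedded annulus $\An$, transverse to $X$ and disjoint from $L$. Parametrise $\kappa$ by $\phi$, with $\psi(\partial_\phi)=1$. On $\An$ we have $\beta=ds$, and $\psi$ is a multiple of $d\phi$ with coefficient close to $1$.

Cut along $\An$ and reglue by $(\phi,s)\mapsto(\phi+\tau(s),s)$, where $\tau$ increases by one full turn. This is a horizontal Goodman surgery in the sense of~\cite{Ts1}. It acts by $(\beta,\psi)\mapsto(\beta,c_1\psi+c_2\beta)$, with $c_2\ge0$ and with $c_1\to1$ as $\varepsilon\to0$. The return time to $\An$ is bounded below independently of $\varepsilon$. So for small $\varepsilon$, the form $\beta\psi$ grows exponentially in the future where it is positive, and in the past where it is negative. The new flow is therefore Anosov.

Let $\mu$ be the meridian of $\kappa$, let $\lambda$ be the longitude given by $\An$, and let $h$ be the regular fibre. After isotoping $\kappa$ to the singular fibre, $\lambda$ is the tangent lift of a small counterclockwise circle, so $\mu=p\lambda-h$. The new meridian is $\mu+\lambda=(p+1)\lambda-h$. So the new manifold is $\U\OO'$.

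An Anosov flow on a Seifert manifold is orbit equivalent to a fibrewise finite cover of a geodesic flow~\cite{Ghy,Bar}. Here the Euler number shows that the cover has degree one. So the new flow is orbit equivalent to the geodesic flow of $\OO'$.

Since $\sigma(\kappa)=0$, we can represent $\sigma$ by a closed form that vanishes near $\An$. This form survives the surgery, with the same $m_j$ and $l_j$. By Theorem~\ref{T:Fried}, it suffices to show that it has positive integral on every orbit segment from $\An$ to $\An$.

\subsection{Intersection with the orbits}
The lifts of $\kappa$ to $\U\Hy$ are curves $\kappa(y)$, indexed by the points $y\in\Gamma x$. They project to closed curves in $\mathcal G$, which are graphs of functions $f_y$ over the circle of forward endpoints.

\emph{For $y\ne y'$ there is exactly one orbit segment from $\kappa(y)$ to $\kappa(y')$.} Since $\ker\beta$ turns monotonically, the two graphs cross transversally, and the sign of a crossing records which curve the orbit meets first. Let $d$ be the distance from $y$ to $y'$; it is bounded below. The round circles of signed radius $r_0$ about $y$ and $y'$ have two common oriented tangents, one leading from $y$ to $y'$ and one leading back. Their angular positions on the first circle are given by $\cos\vartheta=\tanh r_0\tanh(d/2)$. So they stay apart uniformly in $d$. If $\kappa$ is close enough to $\kappa_{r_0}$, all crossings of the graphs lie near these two tangents, uniformly in $d$, and those near the same tangent have the same sign. As the signs alternate, there is exactly one crossing of each kind.

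The same argument applies to any two of the circles that foliate $\An$. So every orbit segment from $\An$ to $\An$ deforms, away from $L$, to one of the segments above. Let $\deg(y,y')$ be the integral of $\sigma$ on the segment from $\kappa(y)$ to $\kappa(y')$, and set $\deg(y,y)=0$. Since $\sigma$ comes from a Birkhoff section, $\deg(y,y')\to+\infty$ as $d\to\infty$.

\emph{The function $\deg$ satisfies the triangle inequality.} Take three points $y_1,y_2,y_3$ with $y_2\ne y_1,y_3$, and write $f_1,f_2,f_3$ for their functions. Choose the vertical direction so that the segment from $\kappa(y_i)$ to $\kappa(y_j)$ sits at the point $t_{ij}$ where $f_j-f_i$ becomes positive. If $y_1=y_3$, choose $t_{13}$ arbitrarily.

The number $\deg(y_1,y_2)+\deg(y_2,y_3)-\deg(y_1,y_3)$ is the value of $\sigma$ on a loop in $\mathcal G$. This loop goes from $t_{12}$ to $t_{23}$ along $f_2$, then to $t_{13}$ along $f_3$, then back along $f_1$. The choice of the three arcs does not matter, since $\sigma(\kappa)=0$.
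\begin{itemize}
\item If $f_2\ge f_1$ at $t_{13}$, move backward from $t_{13}$ to $t_{12}$ keeping $f_2\ge f_1$, and forward to $t_{23}$ keeping $f_2\ge f_3$. The loop runs forward along $f_2$ and returns below it.
\item Otherwise, in the same way, the loop runs backward along $f_2$ and returns above it.
\end{itemize}
In both cases the loop is clockwise. Since all the $m_j$ have the same sign, the value of $\sigma$ on it is the number of lifts of $L$ that it encloses, times a sign that does not depend on the three points. Taking $y_3=y_1$ and $y_2$ far away shows that this sign is positive.

The set $\{\gamma\in\Gamma:\deg(x,\gamma x)\le0\}$ is thus finite and closed under multiplication. So it is a finite subgroup containing $\Gamma_x$. As $\Gamma_x$ is nontrivial, it is a maximal finite subgroup, and the two coincide. Hence $\deg(y,y')>0$ whenever $y\ne y'$. This proves Proposition~\ref{P:Raise} and Theorem~\ref{T:B}. \qed

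\begin{thebibliography}{99}

\bibitem{Bar} T.~Barbot, \emph{Flots d'Anosov sur les vari\'et\'es graph\'ees au sens de Waldhausen}, Ann. Inst. Fourier 46 (1996).

\bibitem{Bru} M.~Brunella, \emph{On the discrete Godbillon--Vey invariant and Dehn surgery on geodesic flows}, Ann. Fac. Sci. Toulouse Math. 3 (1994).

\bibitem{D15} P.~Dehornoy, \emph{Genus-one Birkhoff sections for geodesic flows}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem{D26} P.~Dehornoy, \emph{Genus one Birkhoff sections for geodesic flows on orbifolds}, arXiv:2603.23000.

\bibitem{DG} F.~Ding and H.~Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. 1 (2001).

\bibitem{FG} F.~T.~Farrell and A.~Gogolev, \emph{The space of Anosov diffeomorphisms}, J. Lond. Math. Soc. 89 (2014).

\bibitem{FH} P.~Foulon and B.~Hasselblatt, \emph{Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. 17 (2013).

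\bibitem{Fr82} D.~Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982).

\bibitem{Fr83} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).

\bibitem{Ghy} \'E.~Ghys, \emph{Flots d'Anosov sur les 3-vari\'et\'es fibr\'ees en cercles}, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem{Gom} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem{GK} A.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{Goo} S.~Goodman, \emph{Dehn surgery on Anosov flows}, Geometric dynamics, Lecture Notes in Math. 1007 (1983).

\bibitem{Gro} M.~Gromov, \emph{Three remarks on geodesic dynamics and fundamental group}, Enseign. Math. 46 (2000).

\bibitem{Har} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969).

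\bibitem{HM} N.~Hashiguchi and H.~Minakawa, \emph{Genus one Birkhoff sections for the geodesic flows of hyperbolic 2-orbifolds}, Adv. Stud. Pure Math. 72 (2017).

\bibitem{Hir} F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. 19 (1973).

\bibitem{Hoz} S.~Hozoori, \emph{Symplectic geometry of Anosov flows in dimension three and bi-contact topology}, Adv. Math. 450 (2024).

\bibitem{LL1} T.-J.~Li and A.-K.~Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. 2 (1995).

\bibitem{LL2} T.-J.~Li and A.-K.~Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem{LZ} T.-J.~Li and W.~Zhang, \emph{Additivity and relative Kodaira dimensions}, arXiv:0904.4294.

\bibitem{Liu} A.-K.~Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

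\bibitem{OO} H.~Ohta and K.~Ono, \emph{Notes on symplectic 4-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996).

\bibitem{Pla} J.~Plante, \emph{Anosov flows, transversely affine foliations, and a conjecture of Verjovsky}, J. London Math. Soc. 23 (1981).

\bibitem{Sal} F.~Salmoiraghi, \emph{Surgery on Anosov flows using bi-contact geometry}, arXiv:2104.07109.

\bibitem{Sco} P.~R.~Scott, \emph{On convex lattice polygons}, Bull. Austral. Math. Soc. 15 (1976).

\bibitem{Tau} C.~H.~Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

\bibitem{Ts1} C.~C.~Tsang, \emph{Horizontal Goodman surgery and almost equivalence of pseudo-Anosov flows}, arXiv:2401.01847.

\bibitem{Ts2} C.~C.~Tsang, \emph{Examples of Anosov flows with genus one Birkhoff sections}, arXiv:2402.00229.

\bibitem{Ts3} C.~C.~Tsang, \emph{From pseudo-Anosov flows on graph manifolds to totally periodic flows}, arXiv:2603.27362.

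\end{thebibliography}

\end{document}
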